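# Sharp pointwise Schauder estimates for elliptic and parabolic systems in divergence form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian's pointwise Schauder theorem says that a solution vanishing to order $m$ at a point has a Taylor expansion of order $m+\sigma$ there, if the coefficients have expansions of order $\sigma$. We show that order $\sigma/2$ suffices, provided order $\sigma$ holds in a negative Sobolev norm. The latter condition is then also necessary, and $\sigma/2$ is optimal. We determine the exact Lebesgue exponents for Lian's theorem, which also corrects its statement. At the endpoint $\sigma=0$ we obtain expansions of every order from $L^1$ Dini mean oscillation at a single point. Under a square-Dini condition in mean, we give a necessary and sufficient criterion.

## 1. Setting and previous results

We consider
$$Lu:=u_t-\operatorname{div}(a\nabla u+du)+b\cdot\nabla u+cu=G:=f-\operatorname{div}F \tag{1}$$
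in $Q_1$, where $Q_r=B_r\times(-r^2,0)\subset\mathbb R^{n+1}$ and $n\ge2$. Put $N=n+2$, $\delta_r(x,t)=(rx,r^2t)$ and $r_j=2^{-j}$. Elliptic equations with $n\ge3$ are treated simultaneously: delete $t$ and put $N=n$.

The unknown may be vector valued. The coefficient $a$ is measurable, with $a\xi\cdot\xi\ge\lambda|\xi|^2$ and $|a|\le1/\lambda$. As in [L], we assume $b,d\in\mathsf B$, $c\in\mathsf C$, $f\in\mathsf F$ and $F\in L^2$, where
$$\mathsf B=L_t^{2p_2}L_x^{2p_1},\qquad \mathsf C=L_t^{p_2}L_x^{p_1},\qquad \mathsf F=L_t^{q_2}L_x^{q_1}.$$
Here $\frac n{p_1}+\frac2{p_2}=2$ with $p_1>\frac n2$, and $\frac n{q_1}+\frac2{q_2}=\frac n2+2$ with $q_1\ge\frac{2n}{n+2}$, $q_1>1$, $q_2\ge1$. In the elliptic case the three spaces are $L^n$, $L^{n/2}$ and $L^{2n/(n+2)}$. Weak solutions lie in $V=L^\infty_tL^2_x\cap L^2_tH^1_x$, respectively $V=H^1$.

Degrees and multi-index lengths count $t$ twice. We write $\mathcal P_K$ for the polynomials of degree at most $K$, and $|P|$ for the coefficient norm. The Taylor polynomial of degree $K$ at $0$ is $T_K$, with $T_K=0$ for $K<0$. Set
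$$\|v\|_{p,r}=\Big(|Q_r|^{-1}\int_{Q_r}|v|^p\Big)^{1/p}.$$
Following [CZ], for $\beta\notin\mathbb Z$ we write $v\in C^\beta_Z$ if
$$\|(v-P^v)\circ\delta_r\|_{Z(Q_1)}\le[v]\,r^\beta\qquad(0<r\le1)$$
for a polynomial $P^v$ of degree less than $\beta$ (zero if $\beta<0$). We abbreviate $C^\beta_{L^s}$ to $C^\beta_s$.

**Hölder range.** Han [H1, H2] proved pointwise Schauder estimates at zeros for nondivergence equations; see also [KL]. For scalar equations (1), the main theorem of Lian [L, Theorem 1.20], written with $m=k+1$ and $\sigma=l-1+\alpha$, assumes
$$a\in C^\sigma_s,\quad b,d\in C^{\sigma-1}_{\mathsf B},\quad c\in C^{\sigma-2}_{\mathsf C},\quad f\in C^{m+\sigma-2}_{\mathsf F},\quad F\in C^{m+\sigma-1}_2. \tag{2}$$
It concludes that a solution whose Taylor polynomial of degree $m-1$ vanishes belongs to $C_2^{m+\sigma}$.

That theorem is stated with $s=1$. However, the proof of [L, Theorem 3.3] bounds the $L^2$ oscillation of $a$ by a multiple of its $L^1$ oscillation, so the argument needs $s=2$. Section 8 shows that the statement with $s=1$ is false.

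**Endpoint $\sigma=0$.** The closest results concern elliptic equations.

- Under $L^1$ Dini mean oscillation, uniformly over all centres, Dong and Kim [DK] prove $C^1$ regularity. Under the same condition, Choi, Dong and Kim [CDK] obtain second derivatives at critical points.
- Jiang and Wang [JW] prove uniqueness of tangent maps for Dini continuous coefficients, under a doubling assumption.
- Maz'ya and McOwen [MM] treat scalar symmetric equations with $|a(x)-I|\le\omega(|x|)$ and $\int_0^1\omega^2\,dr/r<\infty$. They show that stability conditions on an ODE are sufficient for Lipschitz continuity and differentiability at $0$.

## 2. Results

Call $(s,p)\in[1,2]\times(1,\infty)$ *admissible* if
$$\frac1s\le\frac1p+\frac1N,\quad\text{with strict inequality when }s=1.$$
Fix such a pair and define $q\in[2,\infty]$ by $\frac1q=\frac1s-\frac12$. The main example is $p=2$, $s=\frac{2N}{N+2}$, $q=N$. For distributions on a cylinder put
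$$\|\Theta\|_{-2,p}=\sup\{\langle\Theta,\varphi\rangle:\ \varphi\in C_c^\infty,\ \|\varphi_t\|_{p'}+\|\nabla^2\varphi\|_{p'}\le1\},$$
$$\|\Theta\|_*=\inf\{\|f\|_{\mathsf F+\mathsf C}+\|F\|_2:\ \Theta=f-\operatorname{div}F\}.$$

A *model* is an operator $\bar L$ of the form (1) whose coefficients are polynomials of degree and norm at most $D$, with $\bar a(0)$ satisfying the ellipticity condition. Let $L^r$ have the coefficients $(a,rb,r^2c,rd)\circ\delta_r$. Let $\mathcal E=L^r-\bar L^r$ have the coefficients $\hat a,\hat b,\hat c,\hat d$. For smooth $h$,
$$\mathcal Eh=-\tfrac12(\hat a^{ik}+\hat a^{ki})\partial_{ik}h+(\hat b^k-\hat d^k-\partial_i\hat a^{ik})\partial_kh+(\hat c-\partial_i\hat d^i)h. \tag{3}$$
Let $\nu(r)$ be the sum of the $\|\cdot\|_{-2,p}$ norms on $Q_1$ of the distributional coefficients in (3). With all norms on $Q_1$, put
$$\omega_\kappa(r)=\|\hat a\|_\kappa+\|\hat b\|_{\mathsf B}+\|\hat d\|_{\mathsf B}+\|\hat c\|_{\mathsf C},\qquad \mu(r)=\nu(r)+\omega_2(r)\,\omega_q(r).$$
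Given $\bar G\in\mathcal P_D$, put $R=r^2(G-\bar G)\circ\delta_r$ and
$$\gamma(r)=\|R\|_*,\qquad g(r)=\|R\|_{-2,p}+\omega_q(r)\gamma(r).$$
Thus the strong norms enter $\mu$ and $g$ only through products. The condition $\|u\|_{1,r}=o(r^{m-1})$ below is omitted when $m=0$.

**Theorem 1 (half the order suffices).** *Let $\sigma>0$ be a non-integer, and let $\bar L$ be a model with $\omega_2(r)\omega_q(r)=O(r^\sigma)$. This holds, for example, if $\omega_q(r)=O(r^{\sigma/2})$. The following are equivalent.*

*(a) $\nu(r)=O(r^\sigma)$.*

*(b) For every integer $m\ge0$ and all $G,\bar G$ with $g(r)=O(r^{m+\sigma})$, every solution of $Lu=G$ in some $Q_\rho$ with $\|u\|_{1,r}=o(r^{m-1})$ satisfies*
$$\|u-P\|_{p,r}=O(r^{m+\sigma}),\qquad T_{M-2}(\bar LP-\bar G)=0$$
*for some $P\in\mathcal P_M$, where $M=m+\lfloor\sigma\rfloor$.*

*The exponent $\sigma/2$ cannot be lowered.*

Sufficiency is a case of the next theorem. It allows any modulus, and the model may change with the scale.

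**Theorem 2 (general estimate).** *Let $0\le m\le M$ be integers. For each $j\ge0$ choose a model $\bar L_j$ and $\bar G_j\in\mathcal P_D$, and use them to compute the quantities above at $r=r_j$. Write $\mu_j=\mu(r_j)$ and $g_j=g(r_j)$, and assume*
$$\sum_j(\mu_jr_j^m+g_j)r_j^{-M}<\infty.$$
*Let $u$ solve (1), with $\|u\|_{1,r}=o(r^{m-1})$. Put*
$$\mathcal N=\|u\|_{p,1}+\sum_jg_jr_j^{-m},\quad \Phi_j=(\mathcal N\mu_jr_j^m+g_j)r_j^{-M},\quad \Omega(r)=\mathcal Nr+\sum_j\Phi_j\min(1,r/r_j).$$
*Then there is $P\in\mathcal P_M$ with $T_{m-1}P=0$, $|P|\le C\Omega(1)$ and*
$$\|u-P\|_{p,r}\le Cr^M\Omega(r)\qquad(0<r\le1). \tag{4}$$
*For $j\ge J_0$ we also have*
$$\|u-P\|_{2,r_{j+1}}+r_j\|\nabla(u-P)\|_{2,r_{j+1}}\le C\big(r_j^M\Omega(r_j)+\mathcal N\omega_2(r_j)r_j^m+\gamma(r_j)\big). \tag{5}$$
*If $\bar L_j=\bar L$ and $\bar G_j=\bar G$ for all $j$, then $T_{M-2}(\bar LP-\bar G)=0$.*

Here $J_0$ is any index with $r_{J_0}+\sum_{j\ge J_0}\mu_j\le\varepsilon_0$. The number $\varepsilon_0>0$ depends only on the dimensions, the exponents, $\lambda$, $D$ and $M$. The constant $C$ depends also on $J_0$.

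**Corollary 3 (exact exponents in Lian's theorem).** *Assume (2), with $(s,p)$ admissible. Every solution with $\|u\|_{1,r}=o(r^{m-1})$ lies in $C_p^{m+\sigma}$, and*
$$|P^u|+[u]\le C(\|u\|_{p,1}+[f]+[F]),$$
*where $C$ depends also on $\sigma$ and the coefficient norms in (2). For every other pair in $[1,2]\times(1,\infty)$ and every $\sigma$, the conclusion fails.*

*For $p=2$ the threshold is therefore $s_0=\frac{2N}{N+2}\in(1,2)$. If $s<s_0$ and $\sigma s/s_0\notin\mathbb Z$, then $u\in C_2^{m+\sigma s/s_0}$, and this order cannot be improved in general.*

**Corollary 4 (Dini mean oscillation at one point).** *Let $a_j$ be the mean of $a$ over $Q_{r_j}$, and suppose*
$$\sum_j\Big(\|a-a_j\|_{1,r_j}+\|b\|_{\mathsf B(Q_{r_j})}+\|d\|_{\mathsf B(Q_{r_j})}+\|c\|_{\mathsf C(Q_{r_j})}\Big)<\infty.$$
*Then a solution of $Lu=0$ either vanishes to infinite order at $0$, or satisfies*
$$\|u-H\|_{2,r}+r\|\nabla(u-H)\|_{2,r}=o(r^m) \tag{6}$$
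*for some $m$ and some nonzero homogeneous polynomial $H$ of degree $m$.*

Unlike [DK, CDK], this assumes nothing at other centres. The remainder is accordingly measured in mean.

To go below the Dini condition, let $b=c=d=0$ and $G=0$. Let $A$ be constant and elliptic, and let $\Gamma$ be the fundamental solution of $L_0=\partial_t-\operatorname{div}A\nabla$. Fix $m\ge1$, and let $\mathcal H_m$ be the space of homogeneous polynomial solutions of $L_0H=0$ of degree $m$. With $\Sigma_j=Q_{r_j}\setminus Q_{r_{j+1}}$, define linear maps of $\mathcal H_m$ by
$$\Lambda_jH=(T_m-T_{m-1})\big[\Gamma*\operatorname{div}\big(\mathbf 1_{\Sigma_j}(a-A)\nabla H\big)\big],\qquad \Pi_{j,i}=(I+\Lambda_{j-1})\cdots(I+\Lambda_i),$$
with $\Pi_{i,i}=I$. Let $\mathcal S_m(\rho)$ be the set of solutions in $Q_\rho$ with $\|u\|_{1,r}=O(r^{m-1/2})$.

**Theorem 5 (square-Dini criterion).** *Assume $\sum_j\|a-A\|_{2,r_j}^2<\infty$.*

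*(i) We have $\sup_{j\ge i}\|\Pi_{j,i}\|<\infty$ if and only if there is $K$ such that*
$$\|u\|_{1,r}\le K(r/\rho)^m\|u\|_{1,\rho}\quad\text{for all }0<r\le\rho\le1\text{ and }u\in\mathcal S_m(\rho).$$

*(ii) Suppose the conditions in (i) hold. Then $\lim_j\Pi_{j,i}$ exists for every $i$ if and only if every $u\in\bigcup_\rho\mathcal S_m(\rho)$ satisfies (6) for some $H\in\mathcal H_m$.*

For $L_0=-\Delta$ and $m=1$, the matrix $\Lambda_j$ is the integral over $(r_{j+1},r_j)$, against $dr/r$, of the spherical mean of $(n\theta\otimes\theta-I)a(r\theta)$. Up to sign and transposition, this mean is the matrix of [MM]. Compared with [MM], Theorem 5 replaces the supremum by a mean, proves the converse, and covers all orders, systems and parabolic equations.

By parity, the part of $a$ that is odd in $x$ does not contribute to $\Lambda_j$. So under the hypothesis of Theorem 5, the expansion (6) holds as soon as $\sum_j\|a^{\rm even}-A\|_{1,r_j}<\infty$.

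**Sources of ideas.** The telescoping of smooth approximations follows Wang [W]. The quadratic error in Lemma 6 is related to the duality argument of Capdeboscq and Vogelius [CV] for small inclusions. The reduction to a finite-dimensional system is the idea of [MM], although our proof is different.

## 3. Standard estimates

In Sections 3 and 4 we fix a scale $r$ with $\omega_2(r)+r\le\varepsilon$, where $\varepsilon$ is small, and we write $L,\bar L$ for $L^r,\bar L^r$. Then $\|b\|_{\mathsf B}+\|d\|_{\mathsf B}+\|c\|_{\mathsf C}\le C\varepsilon$. The coefficients of $\bar L$ are $C\varepsilon$-close in $C^1$ to those of $L_0=\partial_t-\operatorname{div}\bar a(0)\nabla$. Constants may depend on fixed radii $\frac12\le\rho<\rho'\le1$.

Let $2^*=\frac{2N}{N-2}$, so that $p\le2^*$. The Sobolev embeddings [LSU, II.3] and Hölder's inequality give
$$\|v\|_{2^*}\le C\|v\|_V,\qquad \|bv\|_2\le C\|b\|_{\mathsf B}\|v\|_V,$$
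$$\|cv\varphi\|_1\le C\|c\|_{\mathsf C}\|v\|_V\|\varphi\|_V,\qquad \|f\varphi\|_1\le C\|f\|_{\mathsf F+\mathsf C}\|\varphi\|_V.$$
Also $\mathsf B\subset\mathsf C\cap L^2$.

By admissibility and Sobolev embedding, a test function in the definition of $\|\cdot\|_{-2,p}$ satisfies $\|\nabla\varphi\|_{s'}\le C$. It also satisfies $\|\varphi\|_V\le C$, because $s'\ge2$ and
$$\sup_t\|\varphi(t)\|_2^2\le2\|\varphi_t\|_{p'}\|\varphi\|_p\le C\|\varphi\|_V.$$
Hence, on each $Q_\rho$,
$$\begin{aligned}\|\Theta\|_{-2,p}&\le C\|\Theta\|_*,& \|\mathcal Ev\|_{-2,p}&\le C\omega_q\|v\|_V,\\ \|\mathcal Eh\|_*&\le C\omega_2\|h\|_{C^1},& \|\mathcal Eh\|_{-2,p}&\le C\nu\|h\|_{C^4}.\end{aligned} \tag{7}$$
The last bound uses (3).

Since $\hat a$ is bounded, $\omega_2\le C\omega_s^{s/2}$ and $\omega_q\le C\omega_s^{s/q}$. As $\frac s2+\frac sq=1$, we obtain
$$\nu\le C\omega_s\le C\omega_2\le C\omega_q\le C,\qquad \omega_2^2\le C\mu,\qquad \mu\le C\omega_s,\qquad g\le C\gamma. \tag{8}$$
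These bounds need only that $\omega_1$ is bounded. The bound $\omega_2^2\le C\mu$ is unconditional.

**(E) Energy estimate.** If $w\in V(Q_{\rho'})$, then
$$\|w\|_{V(Q_\rho)}\le C\big(\|w\|_{L^1(Q_{\rho'})}+\|Lw\|_*\big).$$
To see this, test with $\zeta^{2N}w$ for a cutoff $\zeta$, using Steklov averages as in [LSU, III.2]. Absorbing the small lower-order terms gives $\|\zeta^Nw\|_V\le C(\|\zeta^{N-1}w\|_2+\|Lw\|_*)$. With $\vartheta=\frac N{N+2}$, Hölder's inequality gives $\|\zeta^{N-1}w\|_2\le\|\zeta^Nw\|_{2^*}^\vartheta\|w\|_1^{1-\vartheta}$. Young's inequality finishes the proof. Only the ellipticity of $a$ is used.

**(S) Solvability.** If $\|\Theta\|_{-2,p}<\infty$ on $Q_\rho$, there is a distributional solution of $\bar Lw=\Theta$ with $\|w\|_p\le C\|\Theta\|_{-2,p}$.

Indeed, the Calderón–Zygmund inequality gives $\|\varphi_t\|_{p'}+\|\nabla^2\varphi\|_{p'}\le C\|L_0^*\varphi\|_{p'}$ for $\varphi\in C_c^\infty(Q_\rho)$. By perturbation it holds with $\bar L^*$ in place of $L_0^*$. Now extend the functional $\bar L^*\varphi\mapsto\langle\Theta,\varphi\rangle$ to $L^{p'}$ by Hahn–Banach.

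**(I) Interior regularity.** Suppose $h\in L^1(Q_{\rho'})$ and $\bar Lh-\psi\in\mathcal P_D$, with $\psi$ smooth. Then for each $k$ there is $k'$ such that
$$\|h\|_{C^k(\overline{Q_\rho})}\le C\big(\|h\|_{L^1(Q_{\rho'})}+\|\psi\|_{C^{k'}(Q_{\rho'})}\big).$$
Testing against finitely many fixed functions bounds the polynomial by the right side. The rest is the classical interior estimate for smooth coefficients.

**(T) Taylor bounds.** Suppose $|\partial^\beta v|\le C_\beta\,\eta\,\ell^{-|\beta|}$ on $Q_\ell$ for all $\beta$. Then on $Q_r$,
$$|v-T_Kv|\le C\eta(r/\ell)^{K+1}\quad(r\le\ell),\qquad |T_Kv|\le C\eta(r/\ell)^K\quad(r\ge\ell).$$
The same bounds hold for $r$ times the gradients.

## 4. Approximation with a quadratic error

**Lemma 6.** *Let $Lu=\bar G+R$ in $Q_1$, with $\bar G\in\mathcal P_D$, and put $U=\|u\|_{L^1(Q_1)}$. There is $h$ with $\bar Lh=\bar G$ in $Q_{3/4}$ and*
$$\|u-h\|_{L^p(Q_{3/4})}\le C(\mu U+g),\qquad \|u-h\|_{V(Q_{3/4})}\le C(\omega_2U+\gamma).$$

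*Proof.* Fix radii $1>\rho_1>\dots>\rho_5=\frac34$ and write $Q^i=Q_{\rho_i}$. Let $p_0=\frac{N+1}N$. The pair $(1,p_0)$ is admissible, with $q=2$. So (7) gives
$$\|\mathcal Eu\|_{-2,p_0}\le C\omega_2\|u\|_V\quad\text{on }Q^1. \tag{9}$$

Testing $\bar G=\bar Lu+\mathcal Eu-R$ against finitely many fixed functions gives $|\bar G|\le C(U+\omega_2\|u\|_{V(Q^1)}+\gamma)$. By (E), $\|u\|_{V(Q^1)}\le C(U+|\bar G|+\gamma)$. Since $\omega_2$ is small, it follows that $\|u\|_{V(Q^1)}\le C(U+\gamma)$.

*First approximation.* By (S) and (9), we can solve $\bar Lw_0=R-\mathcal Eu$ in $Q^1$ with $\|w_0\|_{p_0}\le C(\omega_2U+\gamma)$. Then $h_0=u-w_0$ solves $\bar Lh_0=\bar G$, so $\|h_0\|_{C^4(Q^2)}\le C(U+\gamma)$ by (I). In particular $w_0\in V(Q^2)$.

The function $w_0$ also solves an equation for the rough operator, namely $Lw_0=R-\mathcal Eh_0$. Therefore (E) and (7) give
$$\|w_0\|_{V(Q^3)}\le C(\omega_2U+\gamma). \tag{10}$$

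*Second approximation.* Split $\mathcal Eu=\mathcal Eh_0+\mathcal Ew_0$. On $Q^3$, by (7), (8) and (10),
$$\|\mathcal Eu\|_{-2,p}\le C\nu(U+\gamma)+C\omega_q(\omega_2U+\gamma)\le C(\mu U+\omega_q\gamma).$$
By (S), we can now solve $\bar Lw=R-\mathcal Eu$ in $Q^3$ with $\|w\|_p\le C(\mu U+g)$. Put $h=u-w$. This proves the first estimate.

By (8), $\mu U+g\le C(\omega_2U+\gamma)$. So the argument for (10), applied to $h$ and $w$ on $Q^4$ and $Q^5$, proves the second estimate. ∎

## 5. Proof of Theorem 2 and its consequences

Fix $J\ge J_0$. In Steps 1 and 2, $u$ need only be a solution in $Q_{r_J}$, and the constants do not depend on $J$. Since $\omega_2^2\le C\mu$, Lemma 6 applies at every scale $r_j$ with $j\ge J$. Put
$$U_j=\|u\|_{1,r_j},\qquad \eta_j=(\mu_j+\mu_{j+1})U_j+g_j+g_{j+1}.$$

**Step 1: telescoping.** Lemma 6 and (I) give solutions of $\bar L_jh_j=\bar G_j$ with
$$\|u-h_j\|_{p,3r_j/4}\le C(\mu_jU_j+g_j),\qquad r_j^{|\beta|}\sup_{Q_{r_j/2}}|\partial^\beta h_j|\le C_\beta(U_j+g_j). \tag{11}$$
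Since $U_{j+1}\le CU_j$, the difference $v_j=h_{j+1}-h_j$ satisfies $\|v_j\|_{1,3r_j/8}\le C\eta_j$. It solves
$$\bar L_{j+1}v_j=\bar G_{j+1}-\bar G_j-(\bar L_{j+1}-\bar L_j)h_j.$$
At scale $r_{j+1}$, write $\bar L_{j+1}-\bar L_j=(L-\bar L_j)-(L-\bar L_{j+1})$ in the form (3). Its coefficients are polynomials with $\|\cdot\|_{-2,p}$ norm at most $C(\mu_j+\mu_{j+1})$. All norms on $\mathcal P_D$ are equivalent, so (I) yields
$$r_j^{|\beta|}\sup_{Q_{r_j/4}}|\partial^\beta v_j|\le C_\beta\eta_j.$$

Suppose that $\sum_j\eta_jr_j^{-K}<\infty$, or that $K=-1$. Then $P_K=\lim_jT_Kh_j$ exists, and on $Q_{r_{j+1}}$,
$$u-P_K=(u-h_j)+(1-T_K)h_J+\sum_{J\le i<j}(1-T_K)v_i-\sum_{i\ge j}T_Kv_i. \tag{12}$$
By (T),
$$\|u-P_K\|_{p,r_{j+1}}\le C(U_J+g_J)\Big(\frac{r_j}{r_J}\Big)^{K+1}+C\sum_{J\le i\le j}\eta_i\Big(\frac{r_j}{r_i}\Big)^{K+1}+C\sum_{i>j}\eta_i\Big(\frac{r_j}{r_i}\Big)^K. \tag{13}$$
The last sum is absent when $K=-1$.

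**Step 2: the order of vanishing.** We claim that
$$U_j\le Cr_j^m\Big(U_Jr_J^{-m}+\sum_{i\ge J}g_ir_i^{-m}\Big)\qquad(j\ge J). \tag{14}$$

Let $m\ge1$. Since $U_j=o(r_j^{m-1})$, Step 1 applies with $K=m-1$, and (11) shows that $P_{m-1}=0$. For $\tau>0$ put $W_j=r_j^m+\tau r_j^{m-1}$. Then $S=\sup_{j\ge J}U_j/W_j$ is finite. We have
$$W_i(r_j/r_i)^m\le W_j\quad(i\le j),\qquad W_i(r_j/r_i)^{m-1}\le W_j\quad(i>j).$$
Hence (13) gives
$$S\le C\Big(U_Jr_J^{-m}+\sum_{i\ge J}g_ir_i^{-m}\Big)+CS\sum_{i\ge J}\mu_i.$$
Absorb the last term and let $\tau\to0$ to obtain (14).

For $m=0$, take $W_j=1$ and take the supremum over a finite range of $j$. This is possible because (13) then involves only $i\le j$.

**Step 3: conclusion.** Take $J=J_0$. By (14), $\eta_i\le C(\Phi_i+\Phi_{i+1})r_i^M$. So $P=P_M$ exists, $|P|\le C\Omega(1)$, and $T_{m-1}P=0$.

Estimate (13) gives (4) for $r\le r_{J_0+1}$. For larger $r$, (4) follows from $\|u\|_{p,1}+|P|\le C\Omega(1)$. Using the second estimate of Lemma 6 for the first term of (12) gives (5).

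For a fixed model and fixed $\bar G$, we have $T_{M-2}\bar LT_Mh_j=T_{M-2}\bar Lh_j=T_{M-2}\bar G$. Letting $j\to\infty$ gives the last assertion. ∎

**Theorem 1, (a)⇒(b).** Here $\Phi_j=O(r_j^\alpha)$ with $\alpha=\sigma-\lfloor\sigma\rfloor\in(0,1)$. Hence $\Omega(r)=O(r^\alpha)$.

**Corollary 3, positive statements.** Use the Taylor polynomials in (2) to define $\bar L$ and $\bar G$. Then $\omega_s\le Cr^\sigma$ and $\gamma\le([f]+[F])r^{m+\sigma}$. Apply (8) and Theorem 2. If $s<s_0$, the boundedness of $a$ gives $a\in C_{s_0}^{\sigma s/s_0}$, so the result applies with $\sigma s/s_0$ in place of $\sigma$.

**Corollary 4.** Take $(s,p)=(1,p_0)$ and $\bar L_j=\partial_t-\operatorname{div}a_j\nabla$. By (8), $\sum\mu_j<\infty$ and $\omega_2(r_j)\to0$. Apply (5) with $M=m=0,1,2,\dots$ successively, until a nonzero polynomial appears. ∎

## 6. Proof of Theorem 1, (b)⇒(a)

By hypothesis and (8), $\mu\le C\omega_2=O(r^{\sigma/2})$. So Theorem 2 with $M=m$, and estimate (14), are available without (a).

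**Step 1.** *For each homogeneous polynomial $H$ of degree $m\le2$, there is a solution of $Lu=\text{const}$ near $0$ with $\|u-H\|_{p,r}=o(r^m)$.*

Let $\rho=r_J$ be small and $L_0=\partial_t-\operatorname{div}\bar a(0)\nabla$. For $P\in\mathcal P_2$, let $u_P$ solve $L^\rho u_P=L_0P$ in $Q_1$, with the Cauchy–Dirichlet data of $P$. The right side is constant. The Galerkin method and the energy inequality [LSU, Chapter III] give a unique solution, linear in $P$, with
$$\|u_P-P\|_V\le C(\omega_2(\rho)+\rho)|P|.$$
Put $Z_0=\mathcal P_2$, and $Z_m=\{P:\|u_P\|_{1,r}=o(r^{m-1})\}$ for $m=1,2,3$.

If $P\in Z_3$, then (14) gives $\|u_P\|_{1,r}\le Cr^3|P|$, with $C$ independent of $\rho$. Thus
$$C^{-1}r^2|P|\le\|P\|_{1,r}\le Cr^3|P|+Cr^{-N}(\omega_2(\rho)+\rho)|P|.$$
Choosing first $r$ and then $\rho$ small shows that $Z_3=\{0\}$.

For $m\le2$, Theorem 2 assigns to each $P\in Z_m$ the term of degree $m$ of $u_P$. This map is linear, with kernel $Z_{m+1}$. The ranks of the three maps add up to $\dim\mathcal P_2$. So each is onto the homogeneous polynomials of its degree. Scaling back proves the claim.

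**Step 2.** Take $H$ and $u$ as in Step 1, with $Lu=\bar G$ constant. Let $P$ be given by (b), and put
$$P_r=r^{-m}P\circ\delta_r=H+O(r),\qquad w=r^{-m}(u-P)\circ\delta_r.$$
Then $\|w\|_p\le Cr^\sigma$, and $L^rw=\psi-\mathcal EP_r$ with $\psi=r^{2-m}(\bar G-\bar LP)\circ\delta_r$. The identity in (b) gives $|\psi|\le Cr^\sigma$.

By (E) and (7), $\|w\|_{V(Q_{1/2})}\le C(r^\sigma+\omega_2)$. Since $\mathcal EP_r=\psi-\bar L^rw-\mathcal Ew$, we get on $Q_{1/2}$
$$\|\mathcal EP_r\|_{-2,p}\le Cr^\sigma+C\omega_q(r^\sigma+\omega_2)\le Cr^\sigma.$$
Let $\nu'$ be $\nu(r)$ computed on $Q_{1/2}$. It is comparable to $\nu(r/2)$. By (3), on $Q_{1/2}$,
$$\|\mathcal EH\|_{-2,p}\le Cr^\sigma+Cr\nu'.$$
The choices $H=1,\ x_k,\ x_ix_k$ (times basis vectors, for systems) determine the coefficients in (3) one after another. Hence $\nu'\le Cr^\sigma+Cr\nu'$, and (a) follows. ∎

## 7. Proof of Theorem 5

Put $E=a-A$, $e_j=\|E\|_{2,r_j}$ and $\varepsilon_J=(\sum_{j\ge J}e_j^2)^{1/2}$. Below, $J$ is large and the constants do not depend on it. The operator $\mathcal KF=\Gamma*\operatorname{div}F$ has a kernel that is homogeneous of degree $1-N$ and smooth away from $0$.

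For a solution $u$ in $Q_{r_J}$, put $\xi_j=r_j^{-m}\|u\|_{1,r_j}$ and $\xi_j^*=\max_{J\le i\le j}\xi_i$. For $j>J$ define
$$h_j=u-\mathcal K(\mathbf 1_{Q_{r_j}}E\nabla u),\quad v_j=h_{j+1}-h_j=\mathcal K(\mathbf 1_{\Sigma_j}E\nabla u),\quad H_j=(T_m-T_{m-1})h_j.$$
Then $L_0h_j=0$ in $Q_{r_j}$, so $H_j\in\mathcal H_m$. By (E), $r_j\|E\nabla u\|_{1,r_j}\le Ce_j\xi_{j-1}r_j^m$. The kernel bounds and (I) give
$$\begin{gathered}\|u-h_j\|_{1,r_j}+r_j^{|\beta|}\sup_{Q_{r_j/4}}|\partial^\beta v_j|\le C_\beta e_j\xi_{j-1}r_j^m,\\ r_j^{|\beta|}\sup_{Q_{r_j/2}}|\partial^\beta h_j|\le C_\beta\xi_{j-1}r_j^m.\end{gathered} \tag{15}$$
In particular $|H_j|\le C\xi_{j-1}$ and $|H_{j+1}-H_j|\le Ce_j\xi_{j-1}$.

**Step 1: growth.** Assume either that $T_{m-1}h_k=0$ for some finite $k>J$, or that $u\in\mathcal S_m(r_J)$. In the second case put $k=\infty$; then $T_{m-1}h_j\to0$ by (15). For finite $j$ with $J<j\le k$,
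$$u-H_j=(u-h_j)+(1-T_m)h_{J+1}+\sum_{J<i<j}(1-T_m)v_i-\sum_{j\le i<k}T_{m-1}v_i.$$
So (T) gives
$$y_j:=r_j^{-m}\|u-H_j\|_{1,r_{j+1}}\le C2^{J-j}\xi_J+C\sum_{J<i\le k}2^{-|i-j|}e_i\xi_{i-1}. \tag{16}$$
Consequently
$$\xi_{j+1}\le C(|H_j|+y_j)\le C\xi_J+C\sum_{J<i\le k}\min(1,2^{j-i})e_i\xi_{i-1}.$$
The number $S=\sup_{J\le j\le k}2^{(J-j)/2}\xi_j$ is finite, and the last inequality gives $S\le C\xi_J+C\varepsilon_JS$. Thus
$$\xi_j\le C2^{(j-J)/2}\xi_J\qquad(J\le j\le k). \tag{17}$$

**Step 2: the recursion.** Let $u\in\mathcal S_m(r_J)$. Applying (17) with $j$ in place of $J$ gives $\xi_i\le C2^{(i-j)/2}\xi_j$ for $i\ge j$. Hence (16) gives $y_j\le C\tilde e_j\xi_j^*$, where
$$\tilde e_j=2^{(J-j)/2}+\sum_{i\ge J}2^{-|i-j|/2}e_i,\qquad \sum_{j\ge J}\tilde e_j^{\,2}\le C.$$
It also gives $\xi_{j+1}\le C(|H_j|+\xi_J+\varepsilon_J\xi_j^*)$. After absorption,
$$\xi_{j+1}^*\le C\Big(\xi_J+\max_{J<i\le j}|H_i|\Big). \tag{18}$$

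Next, $r_j^{-m}\|u-H_j\|_{1,r_{j-1}}\le C\tilde e_j\xi_j^*$. For $j\ge J+3$ this follows from the bounds on $y_{j-2}$ and $|H_j-H_{j-2}|$. For $j=J+1,J+2$ it holds because $\tilde e_j\ge\frac12$. Applying (E) to $L(u-H_j)=\operatorname{div}(E\nabla H_j)$, we obtain
$$\|u-H_j\|_{2,r_j}+r_j\|\nabla(u-H_j)\|_{2,r_j}\le C\tilde e_j\xi_j^*r_j^m. \tag{19}$$

The error $z_j=H_{j+1}-(I+\Lambda_j)H_j$ is the Taylor term of degree $m$ of $\mathcal K(\mathbf 1_{\Sigma_j}E\nabla(u-H_j))$. By (19) and Cauchy–Schwarz,
$$|z_j|\le\kappa_j\xi_j^*,\qquad \kappa_j=Ce_j\tilde e_j,\qquad \sum_{j>J}\kappa_j\le C\varepsilon_J.$$
Iterating the recursion gives
$$H_j=\Pi_{j,J+1}H_{J+1}+\sum_{J<i<j}\Pi_{j,i+1}z_i. \tag{20}$$

**Step 3: sufficiency.** If all $\|\Pi_{j,i}\|\le K'$, then (18) and (20) give $\xi_{j+1}^*\le CK'\xi_J+CK'\varepsilon_J\xi_j^*$. So $\xi_j\le CK'\xi_J$ for all large $J$ and all $j\ge J$. Non-dyadic radii and the finitely many remaining scales only change the constant. This proves the estimate in (i).

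Suppose the products also converge. Since $\sum|z_i|<\infty$, dominated convergence in (20) shows that $H_j$ has a limit $H$. As $\tilde e_j\to0$, (19) gives (6).

**Step 4: solutions with prescribed data.** *For each $H\in\mathcal H_m$ there is $u\in\mathcal S_m(r_J)$ with $H_{J+1}=H$ and $\xi_J\le C|H|$.*

For polynomials write $\|P\|=\sup_{Q_{r_J}}|P|$. For $P\in\mathcal H_0\oplus\dots\oplus\mathcal H_m$, let $u_P$ solve $Lu_P=0$ in $Q_{r_J}$ with the Cauchy–Dirichlet data of $P$. The energy inequality gives $\|u_P-P\|_{2,r_J}\le C\varepsilon_J\|P\|$.

For finite $k$, the linear map $P\mapsto T_{m-1}h_k$ takes values in $\mathcal H_0\oplus\dots\oplus\mathcal H_{m-1}$. Its kernel therefore has dimension at least $\dim\mathcal H_m$, and (17) holds on it. Choose orthonormal systems in these kernels and let $k\to\infty$ along a subsequence. We obtain a space $Z$ with $\dim Z=\dim\mathcal H_m$ on which (17) holds for all $j$. In particular $u_P\in\mathcal S_m(r_J)$ for $P\in Z$.

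Let $P\in Z$. By (15) and (I), $\|T_mh_{J+1}-P\|\le C\varepsilon_J\|P\|$. By (15), (T) and (17),
$$\|T_{m-1}h_{J+1}\|\le\sum_{i>J}\|T_{m-1}v_i\|\le Cr_J^m\sum_{i>J}2^{J-i}e_i\xi_{i-1}\le C\varepsilon_J\|P\|.$$
Hence $\|H_{J+1}-P\|\le\frac12\|P\|$. So $P\mapsto H_{J+1}$ is an isomorphism from $Z$ onto $\mathcal H_m$, and $\xi_J\le Cr_J^{-m}\|P\|\le C|H_{J+1}|$.

**Step 5: necessity.** Assume the estimate in (i). The solutions of Step 4 then satisfy $\xi_j^*+|H_j|\le CK|H|$. By (20),
$$\|\Pi_{j,J+1}\|\le CK+CK\varepsilon_J\max_{J<i\le j}\|\Pi_{j,i}\|.$$
Choose a large $J_1$ with $CK\varepsilon_{J_1}\le\frac12$, and maximize over $J_1\le J<j$. This gives $\|\Pi_{j,i}\|\le2CK$ for $J_1<i\le j$. The finitely many earlier factors are bounded, so (i) is proved.

Now suppose also that all these solutions satisfy (6). By (19), their sequences $H_j$ converge. Put $o_i=\limsup_{j,j'\to\infty}\|\Pi_{j,i}-\Pi_{j',i}\|$, which is a bounded sequence. Apply (20) for $H$ in a basis of $\mathcal H_m$ to get
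$$o_{J+1}\le CK\varepsilon_J\sup_{i>J}o_i.$$
Taking the supremum over large $J$ shows that $o_i=0$ for large $i$, and hence for all $i$. This proves (ii). ∎

## 8. Sharpness

All the examples are scalar, with $b=c=d=0$, $G=0$ and $m=1$. We take $L_0=\partial_t-\Delta$ as the model.

### 8.1 The Lebesgue exponents in Corollary 3

Fix an open set $O\Subset(Q_1\setminus\overline{Q_{1/2}})\cap\{x_1>0\}$. Suppose $\psi_j\in C_c^\infty(O)$ satisfy
$$|L_0\psi_j|+|\nabla^2\psi_j|\le\tfrac14,\qquad \|L_0\psi_j\|_s\le Cr_j^\sigma. \tag{21}$$
Define
$$\psi=\sum_jr_j^2\,\psi_j\circ\delta_{1/r_j},\qquad u=x_1+\partial_1\psi,\qquad a=\operatorname{diag}\Big(1+\frac{L_0\psi}{1+\partial_1^2\psi},1,\dots,1\Big).$$
The summands have disjoint supports. Hence $|a-I|\le\frac13$ and $a\in C_s^\sigma$. The gradient of $u$ is bounded, and $|u|\le Cr$ on $Q_r$. Moreover
$$\operatorname{div}(a\nabla u)=\Delta u+\partial_1L_0\psi=u_t,$$
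so $u$ is a weak solution.

We have $u=x_1$ on $\{x_1<0\}$. By equivalence of norms on $\mathcal P_K$, it follows that $\|P-x_1\|_{p,r}\le C\|u-P\|_{p,r}$ for $P\in\mathcal P_K$. Therefore
$$\inf_{P\in\mathcal P_K}\|u-P\|_{p,r_j}\ge C^{-1}\|u-x_1\|_{p,r_j}\ge C^{-1}r_j\|\partial_1\psi_j\|_p. \tag{22}$$

Suppose $\theta:=s(\frac1p+\frac1N)<1$. Take $X_*\in O$ and a nonzero bump function $\psi_*$ with small amplitude and small support near $0$. Put
$$\psi_j(X)=\rho_j^2\,\psi_*\big(\delta_{1/\rho_j}(X-X_*)\big),\qquad \rho_j=r_j^{s\sigma/N}.$$
Then (21) holds, and $\|\partial_1\psi_j\|_p$ is a positive constant times $\rho_j^{1+N/p}=r_j^{\theta\sigma}$. By (22), $u\notin C_p^\beta$ for every $\beta>1+\theta\sigma$. For $p=2$ we have $\theta=s/s_0$. The case $s=1$, $p=2$ contradicts the printed statement of [L, Theorem 1.20].

The only remaining non-admissible pair is $s=1$, $p=\frac N{N-1}$. Here $\partial_1\Gamma\notin L^p_{\rm loc}$, because it is homogeneous of degree $1-N$. Translating, cutting off and mollifying $\Gamma$ gives $\chi_k\in C_c^\infty(O)$ with $\|L_0\chi_k\|_1\le1$ and $\|\partial_1\chi_k\|_p\ge k$.

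Put $\psi_{j_k}=r_{j_k}^\sigma\chi_k$, with $j_k$ increasing so fast that (21) holds, and put $\psi_j=0$ otherwise. By (22), $u\notin C_p^{1+\sigma}$. This completes the proof of Corollary 3.

### 8.2 The exponent $\sigma/2$ in Theorem 1

This example uses the harmonic-mean effect from one-dimensional homogenization. Let $0<\tau\le\sigma/2$ with $\tau\notin\mathbb Z$, and put
$$a=(1+\phi(x_1))I,\qquad \phi(y)=\tfrac12|y|^\tau\sin(|y|^{-\sigma}).$$
Integration by parts gives $\Psi(y):=\int_0^y\phi=O(|y|^{1+\tau+\sigma})$. Since $\hat a=\partial_1(r^{-1}\Psi(rx_1))I$, we have $\nu(r)=O(r^{\tau+\sigma})$, so (a) holds. Also $\omega_\infty(r)=O(r^\tau)$.

If $\tau<\sigma/2$, then (b) fails. Indeed, the solution
$$u=\int_0^{x_1}\frac{dy}{1+\phi(y)}=x_1-\Psi(x_1)+\int_0^{x_1}\frac{\phi^2}{1+\phi}\,dy=x_1+\frac{1+o(1)}{8(1+2\tau)}\,x_1|x_1|^{2\tau}$$
is not in $C_p^{1+\sigma}$, because $x_1|x_1|^{2\tau}$ is not a polynomial. This completes the proof of Theorem 1.

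If $\tau=\sigma/2$, then Theorem 1 gives the full gain $\sigma$ for all solutions and all $m$. On the other hand, $r^{-\tau}\phi(rx_1)$ tends to $0$ weakly but not in $L^1$. So $a\notin C_1^\beta$ for any $\beta>\sigma/2$, and hypothesis (2) holds with at most half of the order that Theorem 1 delivers.
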